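# A Necessary and Sufficient Condition for the Cancellation of Radiation from Unruh Detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum interference can remove the radiation that a fluctuating detector would emit classically. A relation of Kubo-Martin-Schwinger (KMS) type is known to be sufficient for this when the detector is a harmonic oscillator on a stationary trajectory. We find a condition that is both necessary and sufficient. It applies to $N$ pointlike detectors with general trajectories and arbitrary internal dynamics, coupled with any strength to a massless scalar field in 3+1 dimensions. The radiation cancels in an open solid angle if and only if the worldlines form an algebraic curve of degree $N$ and the source, acting on the state, continues analytically to one half of that curve. In particular, a single detector that is coupled to the field radiates unless it is inertial. We then study two examples. For one uniformly accelerated detector in equilibrium, we obtain the exact radiated power and a sharp bound on it. For a pair, we show that cancellation of this radiation requires the mirror trajectory and implies the KMS condition, and that causality allows it only for a static charge.

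## 1 Introduction

A detector with constant acceleration $a$ responds to the Minkowski vacuum as it would to a heat bath at temperature $a/2\pi$ [1]. Whether it also radiates is a subtler question, because the field it generates interferes with the vacuum fluctuation that drives it. In 1+1 dimensions the interference removes the energy flux away from the horizon [2].

Iso, Yamamoto and Zhang [3] traced this cancellation to a KMS-like relation for the vacuum two-point function. They showed that the relation is sufficient for an oscillator on a stationary trajectory, and that in 3+1 dimensions it holds in the right Rindler wedge but fails in the future wedge. Their conclusion that the radiation also cancels in the future wedge was later corrected [4]. A flux survives there, in agreement with Lin and Hu [5], and it has been attributed to entanglement between the two Rindler wedges [4, 6].

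Other nonperturbative results concern particular solvable models, such as the oscillator in oscillatory motion [7] and gapless detectors at uniform acceleration [8]. In perturbation theory, a transition amplitude can be made to vanish by tuning the trajectory [9] or by entangling several detectors [10]. In classical electrodynamics, two point charges cannot move forever in a bounded region without radiating, although nonradiating accelerated systems exist [11]. These results leave open whether some nonlinear detector, trajectory or combination of detectors can cancel the radiation completely. To our knowledge, no general criterion has been given.

In this paper we derive such a criterion, without assuming linearity, stationarity or weak coupling. We differentiate the emission amplitude with respect to the direction of observation, and reconstruct the worldlines from the moments that result. Recovering an algebraic curve from moments is an idea from the converse of Abel's theorem [12]. Here only null hyperplanes are available, and the moments are known only to be analytic in a half plane, so we give an independent proof.

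Section 2 states and proves the condition. Section 3 applies it to a single detector and to a pair, and Section 4 discusses the results and their limits. Two facts about analytic functions are proved in the Appendix.

## 2 Condition for the cancellation

We use the signature $(+,-,-,-)$. The detectors follow prescribed, mutually disjoint, continuously differentiable timelike worldlines $z_j(\tau)$, $j=1,\dots,N$, which extend over all times $x^0$. The action is

$$
S=S_{\rm det}+\frac12\int d^4x\,\partial^\mu\phi\,\partial_\mu\phi+\lambda\sum_j\int d\tau\,Q_j(\tau)\,\phi(z_j(\tau)). \tag{2.1}
$$

The detector action $S_{\rm det}$ is arbitrary, and a switching function may be included in $Q_j$. From now on $Q_j(\tau)$ denotes the exact Hermitian Heisenberg operator, with all backreaction included. The field is

$$
\phi=\phi_h+\phi_{inh},\qquad \phi_{inh}(x)=\lambda\sum_j\int d\tau\,G_R(x,z_j(\tau))\,Q_j(\tau), \tag{2.2}
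$$

where $G_R$ is the retarded Green function. The state $|\Psi\rangle$ is annihilated by the annihilation operators of the incoming field $\phi_h$ and is otherwise arbitrary. Mixed detector states are included by purification.

Let $\Sigma$ be an open set of directions $\mathbf n$, and write $n=(1,\mathbf n)$. We assume the following.

**(a)** There is a constant $c>0$ such that $1-\mathbf n\cdot d\mathbf z_j/dx^0\ge c$ for all $\mathbf n\in\Sigma$, all $j$ and all times.

**(b)** The vectors $Q_j|\Psi\rangle\,d\tau/dx^0$ are continuous, and their norms grow at most like a power of $x^0$.

**(c)** For some $\mathbf n\in\Sigma$, a wavefront $n\cdot x=u_0$ cuts the worldlines at points where $Q_j|\Psi\rangle\neq0$, and no two of these points lie on the same light ray.

Assumption (a) holds in all directions if the speeds stay below a constant smaller than one. For uniform acceleration it only keeps $\Sigma$ away from the axis of motion. Assumption (c) says that a distant observer at some instant sees all $N$ detectors switched on and separated. For $N=1$ it says only that $Q|\Psi\rangle$ is not identically zero.

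As in [3], we study the renormalized two-point function

$$
D(x,y)=\langle\phi(x)\phi(y)\rangle-\langle\phi_h(x)\phi_h(y)\rangle .
$$

At $x=(u+r,r\mathbf n)$ with $r\to\infty$, Eq. (2.2) gives

$$
r\phi_{inh}\to\frac{\lambda}{4\pi}\sum_jQ_j\,\frac{d\tau_j}{du},\qquad n\cdot z_j(\tau_j)=u .
$$

We smear the field with a wave packet

$$
f(u)=\int_0^\infty d\omega\,\tilde f(\omega)e^{i\omega u}, \tag{2.3}
$$

where $\tilde f$ is smooth and has compact support in $\omega>0$. The smeared $\phi_h$ contains only annihilation operators, so both interference terms in $D$ drop out. With $y=(u'+r,r\mathbf n)$ we get

$$
\int du\,du'\,f^*(u)f(u')\lim_{r\to\infty}r^2D(x,y)=\frac{\lambda^2}{16\pi^2}\,\big\|A_f(n)\big\|^2,
$$

$$
A_f(n)=\sum_j\int d\tau\,f(n\cdot z_j(\tau))\,Q_j(\tau)|\Psi\rangle . \tag{2.4}
$$

This is the standard expression for the response of a distant particle counter [13]. We say that the radiation *cancels in* $\Sigma$ if no quanta are counted there, that is, if $A_f(n)=0$ for all $f$ and all $\mathbf n\in\Sigma$. This holds in particular if $D$ falls faster than $r^{-2}$, which is the criterion used in [3].

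Let $\Gamma$ be the union of the worldlines, and let $\mathcal C$ be the smallest subset of $\mathbb C^4$ that contains $\Gamma$ and is defined by polynomial equations. We define

$$
\mathcal C_+=\{z\in\mathcal C:\ {\rm Im}\,z^0>0\},\qquad \vartheta=Q_j(\tau)|\Psi\rangle\,d\tau\quad\text{on the $j$-th worldline}.
$$

**Main result.** *Under (a)–(c), the radiation cancels in $\Sigma$ if and only if the following two conditions hold.*

**(A)** *$\mathcal C$ is a curve of degree $N$, possibly reducible.*

**(B)** *$\vartheta$ is the continuous boundary value of a one-form on $\mathcal C_+$ that is holomorphic at nonsingular points and grows at most like a power of $z$. Poles are allowed at a singular point if, for every null vector $k$, the residues of $e^{ik\cdot z}\vartheta$ on the branches through that point sum to zero.*

*The radiation then cancels in every direction for which (a) holds.*

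In the proof, $\mathcal H$ denotes the class of continuous, polynomially bounded functions $h(u)$ with $\int du\,fh=0$ for all packets (2.3). We use two facts from the Appendix.

- **(H1)** $\mathcal H$ consists of the functions that continue holomorphically to ${\rm Im}\,u>0$ and are continuous and polynomially bounded on ${\rm Im}\,u\ge0$. In particular, products of scalar functions in $\mathcal H$ belong to $\mathcal H$.
- **(H2)** Let $h$ be continuous with $|h|\le K|u+i|^N$. If $\Delta h^p\in\mathcal H$ for all $p\ge0$ and $\Delta\not\equiv0$, then $h\in\mathcal H$.

**Step 1: moments.** Suppose that the radiation cancels. Take the direction in (c) as the $x^3$ axis and put

$$
u=x^0-x^3,\qquad v=x^0+x^3,\qquad \zeta=x^1+ix^2,\qquad \bar\zeta=x^1-ix^2 .
$$

Nearby null vectors are $k(w)=(1+|w|^2,\,2{\rm Re}\,w,\,2{\rm Im}\,w,\,1-|w|^2)$, for which

$$
k(w)\cdot x=u-\bar w\zeta-w\bar\zeta+w\bar w\,v . \tag{2.5}
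$$

The class (2.3) is invariant under rescaling of $u$, so $A_f(k(w))=0$ for all small $w$. By (a), $|z_j|$ grows at most linearly in $k(w)\cdot z_j$. Together with (b), this allows differentiation under the integral.

Since (2.5) is linear in $\bar w$, applying $\partial_{\bar w}^{\,p}$ at $w=0$ gives

$$
\int du\,f^{(p)}(u)\,\mu_p(u)=0,\qquad \mu_p=\sum_jg_j\,\zeta_j^{\,p},\qquad g_j=Q_j|\Psi\rangle\frac{d\tau_j}{du}. \tag{2.6}
$$

Here $\zeta_j(u)$ is the transverse position of the $j$-th detector. Every packet is the $p$-th derivative of a packet, so $\mu_p\in\mathcal H$ for all $p$. Applying $\partial_w^{\,p}$ instead shows that $\sum_jg_j\bar\zeta_j^{\,p}\in\mathcal H$.

**Step 2: the transverse positions are roots of a polynomial.** By (c), there is a vector $|\xi\rangle$ such that all the functions $\gamma_j=\langle\xi|g_j\rangle$ are nonzero at $u_0$. For a complex constant $X$, the functions $b_p=\sum_j\gamma_j(X-\zeta_j)^p$ belong to $\mathcal H$. The matrix $(b_{p+i+l})$ is a product of a Vandermonde matrix, a diagonal matrix and the transposed Vandermonde matrix. Hence

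$$
\det\,(b_{p+i+l})_{0\le i,l<N}=\Delta(u)\,P(u,X)^p, \tag{2.7}
$$

where

$$
\Delta=\prod_j\gamma_j\prod_{i<j}(\zeta_i-\zeta_j)^2,\qquad P(u,X)=\prod_j\big(X-\zeta_j(u)\big).
$$

The left side of (2.7) belongs to $\mathcal H$ by (H1). Also $\Delta(u_0)\ne0$ and $|P|\le K|u+i|^N$. Thus (H2) gives $P(\cdot,X)\in\mathcal H$.

The same argument with $\bar\zeta_j$ and $\bar X$ shows that the complex conjugate of $P(\cdot,X)$ belongs to $\mathcal H$. So $P$ continues to both half planes. By the theorems of Morera and Liouville, it is a polynomial in $u$. On the real axis the coefficient of $X^{N-m}$ is $O(|u|^m)$, so $P(u,X)$ has total degree $N$.

**Step 3: proof of (A).** Condition (c) persists in nearby directions. We can therefore repeat Steps 1 and 2 at any small $w$, with $(u,\zeta)$ replaced by

$$
\pi_w(x)=(u_w,\zeta_w)=\big(k(w)\cdot x,\ \zeta-wv\big).
$$

We obtain a polynomial $P_w$ of degree $N$, monic in its second argument, with $P_w(u_w,\zeta_w)=0$ on $\Gamma$.

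This equation and its conjugate define a complex surface that contains $\mathcal C$ and is invariant under translation along $k(w)$. A two-dimensional component of $\mathcal C$ would be a component of all these surfaces. It would then be invariant under translation along all the $k(w)$, which is impossible because they span $\mathbb C^4$. Thus $\mathcal C$ is a curve. By minimality, each of its components contains an arc of $\Gamma$.

To find the degree, note that $\pi_w(d)=0$ means $u=w\bar\zeta$ and $\zeta=wv$ for the components of the complex vector $d$. A nonzero $d$ satisfies these equations for at most one $w$, and only if $d^2=uv-\zeta\bar\zeta=0$.

On each component of $\mathcal C$ choose a nonsingular point $y\in\Gamma$. The null cone of $y$ contains no timelike arc, so it meets $\mathcal C$ in finitely many points. Hence, for all but finitely many $w$:

- no other point of $\mathcal C$ has the same image as $y$;
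- none of the asymptotic directions of $\mathcal C$ lies in the kernel of $\pi_w$.

The tangent at $y$ is timelike, so it is not in the kernel either. The projection $\pi_w$ is therefore generically one to one on $\mathcal C$ and preserves its degree. Its image lies in the curve $P_w=0$, so $\deg\mathcal C\le N$. The hyperplane $z^0=0$ contains $N$ points of $\Gamma$, which proves (A).

We record a consequence of (A). Let $k=(1,\kappa\mathbf n)$, where $0\le\kappa\le1$ and $\mathbf n$ obeys (a). Each real hyperplane $k\cdot z=u$ meets $\Gamma$ in $N$ distinct points. By Bézout's theorem these intersections are simple, and there are no others, even at infinity. Thus $k\cdot z$ is real only on $\Gamma$, and the sign of ${\rm Im}\,k\cdot z$ elsewhere does not depend on $\kappa$. It follows that $u=n\cdot z$ maps $\mathcal C_+$ onto the upper half plane as an $N$-sheeted branched covering.

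**Step 4: proof of (B).** Define

$$
M(u,X)=\sum_jg_j\prod_{i\ne j}(X-\zeta_i)=\sum_jg_j\,\frac{P(u,X)-P(u,\zeta_j)}{X-\zeta_j}.
$$

The second form is a combination of $\mu_0,\dots,\mu_{N-1}$ with coefficients polynomial in $u$ and $X$. So $M$ continues to ${\rm Im}\,u>0$. Setting $X=\zeta_j$ in the first form gives

$$
\vartheta=\frac{M(u,\zeta)}{\partial_XP(u,\zeta)}\,du . \tag{2.8}
$$

The denominator has finitely many zeros on $\mathcal C$, because the $\zeta_j(u_0)$ are distinct. Equation (2.8) thus continues $\vartheta$ to $\mathcal C_+$, with finitely many poles and polynomial growth. The continuation is continuous up to $\Gamma$. At a point of $\Gamma$ where two $\zeta_j$ coincide, this is seen by using a nearby direction in which they differ.

For any $\mathbf n\in\Sigma$, let $T_n(u)$ be the sum of $\vartheta/du$ over the $N$ points with $n\cdot z=u$. It is meromorphic for ${\rm Im}\,u>0$, and

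$$
\mathop{\rm Res}_{u=u_*}\,(u-u_*)^mT_n(u)\,du=\sum_{n\cdot y=u_*}\mathop{\rm Res}_{z=y}\,[n\cdot(z-y)]^m\,\vartheta ,\qquad m\ge0, \tag{2.9}
$$

where the residue at $y$ is summed over branches. The boundary value of $T_n$ is $\sum_jg_j\in\mathcal H$. So $T_n$ has no poles, and the left side of (2.9) vanishes.

For generic $n$, distinct poles $y$ have distinct values of $n\cdot y$, so each term on the right vanishes separately. Each term is a homogeneous polynomial in $n$, and therefore vanishes on the whole null cone. Expanding $e^{ik\cdot(z-y)}$ gives the residue condition in (B). At a nonsingular point we can take some $n\cdot(z-y)$ as a local coordinate, and then the vanishing of these residues for all $m$ excludes a pole.

**Step 5: sufficiency.** Assume (A) and (B), and let $\mathbf n$ obey (a). By (2.9), $T_n$ has no poles in the upper half plane. It is continuous up to the real axis and polynomially bounded, so it belongs to $\mathcal H$. Hence $A_f(n)=\int du\,fT_n=0$. This completes the proof.

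Accelerated solutions exist for every $N\ge2$ if the sources are prescribed functions. Take distinct real numbers $s_j$, future timelike vectors $p_j$ that are not all parallel, and a constant vector $e$, and put

$$
z(s)=\sum_{j=1}^N\frac{p_j}{s_j-s},\qquad Q\,d\tau=e\cdot dz .
$$

The points $s_j$ cut the real projective line into $N$ timelike worldlines. Since ${\rm Im}\,n\cdot z>0$ for ${\rm Im}\,s>0$, closing the contour shows directly that $A_f=0$.

## 3 Two Examples

We now apply the condition to one detector and to two. In both cases the uniformly accelerated trajectory

$$
z(\tau)=a^{-1}(\sinh a\tau,\cosh a\tau,0,0) \tag{3.1}
$$

is treated in detail, and we write $\beta=2\pi/a$.

### 3.1 A single detector

A curve of degree one is a straight line. Hence *a noninertial detector with $Q|\Psi\rangle\not\equiv0$ emits quanta into every open solid angle allowed by (a)*. No choice of internal dynamics, initial state, switching or coupling strength can prevent this.

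For an inertial detector, (B) says that $Q(\tau)|\Psi\rangle$ is analytic for ${\rm Im}\,\tau>0$. In a stationary state this means that the spectrum

$$
S(\omega)=\int d\tau\,e^{i\omega\tau}\langle Q(\tau)Q(0)\rangle\ge0
$$

vanishes for $\omega<0$, which is the KMS condition at zero temperature.

We next compute the power radiated on the trajectory (3.1) by an arbitrary detector in equilibrium. By equilibrium we mean the following three properties.

- The two-point functions of $Q$ and $\phi_h$ in the right wedge are boost invariant and obey the KMS condition at inverse temperature $\beta$.
- The correlation $\langle Q(\tau)\phi_h(y)\rangle$ decays as $|\tau|\to\infty$.
- The exact response function $\chi(\sigma)=i\langle[Q(\sigma),Q(0)]\rangle$ is integrable over $\sigma>0$.

The first property follows from the Bisognano-Wichmann theorem [14] when $Q$ is a stationary functional of $\phi_h$ in the right wedge. This is the situation in [3], where transients are discarded.

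We need a substitute for the explicit oscillator solution, and use an argument from input-output theory [15]. Consider the free field

$$
\phi_h(y)+\lambda\int_{-\infty}^\tau d\tau'\,(G_R-G_A)(y,z(\tau'))\,Q(\tau').
$$

It has the same Cauchy data as $\phi$ on a spacelike surface through $z(\tau)$, so it commutes with $Q(\tau)$. Therefore

$$
[Q(\tau),\phi_h(y)]=-\lambda\int_{-\infty}^\tau d\tau'\,(G_R-G_A)(y,z(\tau'))\,[Q(\tau),Q(\tau')]. \tag{3.2}
$$

Take the expectation value and use $(G_R-G_A)(x,y)=i[\phi_h(x),\phi_h(y)]$. For $y$ in the right wedge, the KMS condition turns the commutators on both sides into Wightman functions, by multiplying their Fourier transforms by $\rho(\omega)=1/(1-e^{-\beta\omega})$. A term proportional to $\delta(\omega)$ is excluded by the assumed decay. With $W(x,y)=\langle\phi_h(x)\phi_h(y)\rangle$, we find

$$
\langle Q(\tau)\phi_h(y)\rangle=\lambda\int_0^\infty d\sigma\,\chi(\sigma)\,W(z(\tau-\sigma),y). \tag{3.3}
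$$

As functions of $y$, both sides are boundary values of functions analytic in the same tube. Since they agree in the wedge, they agree everywhere. The KMS condition also gives

$$
S(\omega)=2\rho(\omega)\,{\rm Im}\,\tilde\chi(\omega)+2\pi q^2\delta(\omega),\qquad \tilde\chi(\omega)=\int_0^\infty d\sigma\,e^{i\omega\sigma}\chi(\sigma), \tag{3.4}
$$

where $q^2\ge0$ is the static part of $\langle Q(\tau)Q(0)\rangle$.

The Fourier transform of $W$ is evaluated as in [3]. Let $\tau_-$ be the retarded time of $y$, and let $l=\dot z\cdot(y-z)$ at that time. In one period $\tau\to\tau+i\beta$, the function $(y-z(\tau))^2$ has two zeros, with derivatives $-2l$ and $2l$. The first is $\tau_-$. The second is a real time $\tau_+$ if $y$ is in the right wedge, and has the form $\tau_++i\beta/2$ if $y$ is in the future wedge. Shifting the contour by $i\beta$ gives

$$
\int d\tau\,e^{i\omega\tau}W(z(\tau),y)=\frac{i\rho(\omega)}{4\pi l}\left(e^{i\omega\tau_-}-Z\,e^{i\omega\tau_+}\right), \tag{3.5}
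$$

with $Z=1$ in the right wedge and $Z=e^{-\beta\omega/2}$ in the future wedge.

We now insert $\phi_{inh}=\lambda Q(\tau_-)/4\pi l$ into $D$. The terms containing two retarded times have the coefficient $S+i\rho(\tilde\chi-\tilde\chi^*)$, which equals $2\pi q^2\delta(\omega)$ by (3.4). The partial cancellation found in [3] therefore holds for every detector in equilibrium. For $x$ and $y$ in the future wedge, the remainder is

$$
D(x,y)=\frac{\lambda^2}{16\pi^2\,l(x)\,l(y)}\Big[q^2+F\big(\tau_-(x)-\tau_+(y)\big)+F\big(\tau_-(y)-\tau_+(x)\big)\Big], \tag{3.6}
$$

$$
F(t)=-i\ {\rm p.v.}\!\int\frac{d\omega}{2\pi}\,\frac{\tilde\chi(\omega)\,e^{-i\omega t}}{2\sinh(\beta\omega/2)}
=-\frac a{4\pi}\int_0^\infty d\sigma\,\chi(\sigma)\tanh\frac{a(t-\sigma)}2 . \tag{3.7}
$$

For the oscillator, (3.6) reduces to the result of [4]. The last expression shows that $F$ and its derivatives are bounded.

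Let $\mathbf n$ make an angle $\theta$ with the acceleration, and put $\cos\theta=\tanh\eta$. Then $n\cdot z(\tau)=a^{-1}\sin\theta\,\sinh(a\tau-\eta)$. At null infinity we can therefore write

$$
u=a^{-1}\sin\theta\,\sinh s,\qquad a\tau_\mp=\eta\pm s,\qquad l=r\sin\theta\,\cosh s .
$$

With $B(\alpha)=q^2+2F(\alpha/a)$, Eq. (3.6) becomes

$$
r^2D\to\frac{\lambda^2\,B(s+s')}{16\pi^2\sin^2\theta\,\cosh s\,\cosh s'} .
$$

The flux of the canonical energy-momentum tensor is $\partial_u\partial_{u'}(r^2D)$ at $u'=u$:

$$
\frac{dE}{du\,d\Omega}=\frac{\lambda^2a^2}{16\pi^2}\,\frac{B''(2s)-2\tanh s\,B'(2s)+\tanh^2\!s\,B(2s)}{(\sin\theta\cosh s)^4}. \tag{3.8}
$$

The power $\mathcal P$ in the instantaneous rest frame is the angular integral of (3.8) at $\tau_-=0$. There $s=-\eta$, $\sin\theta\cosh s=1$ and $d\Omega=2\pi\,{\rm sech}^2s\,ds$. We integrate by parts, using

$$
\tfrac14({\rm sech}^2s)''+(\tanh s\,{\rm sech}^2s)'+\tanh^2\!s\,{\rm sech}^2s=\tfrac12\,{\rm sech}^4s ,
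$$

and obtain

$$
\mathcal P=\frac{\lambda^2a^2}{16\pi}\int ds\,{\rm sech}^4s\,B(2s).
$$

Now put $\nu=\omega/a$ and use $\int ds\,{\rm sech}^4s\,e^{-2i\nu s}=4\pi\nu(1+\nu^2)/(3\sinh\pi\nu)$. Only ${\rm Im}\,\tilde\chi$ contributes, because ${\rm Re}\,\tilde\chi$ is even, so

$$
\mathcal P=\frac{\lambda^2a^2}{12\pi}\left[q^2+\int\frac{d\omega}{2\pi}\,{\rm Im}\,\tilde\chi(\omega)\,\frac{\pi\nu(1+\nu^2)}{\sinh^2\pi\nu}\right].
$$

The even part of $2\rho\,{\rm Im}\,\tilde\chi$ is $\coth(\pi\nu)\,{\rm Im}\,\tilde\chi$. By (3.4), the power therefore takes the form

$$
\boxed{\ \mathcal P=\frac{\lambda^2a^2}{12\pi}\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,S(\omega)\left(1+\frac{\omega^2}{a^2}\right)\frac{\beta\omega}{\sinh\beta\omega}\ } \tag{3.9}
$$

This formula is exact in $\lambda$. The weight multiplying $S$ is positive. It is at most one, since $\sinh(2\pi\nu)/2\pi\nu\ge1+2\pi^2\nu^2/3$. For $\langle Q^2\rangle\neq0$ we conclude that

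$$
0<\mathcal P\le\frac{\lambda^2a^2}{12\pi}\langle Q^2\rangle . \tag{3.10}
$$

The upper bound is the scalar Larmor formula. It is attained exactly when $S\propto\delta(\omega)$, as for the gapless detectors of [8]. It is also approached by an oscillator of mass $m$ whose frequency $\Omega$ and damping rate are small compared with $a$. In that case $\langle Q^2\rangle\simeq a/(2\pi m\Omega^2)$ and $\mathcal P\simeq\lambda^2a^3/(24\pi^2m\Omega^2)$, which reproduces the behavior found in [4, 5].

### 3.2 A pair of detectors

A curve of degree two is either a pair of lines or a plane conic. A real conic made of two unbounded timelike worldlines is a hyperbola. So two detectors can cancel their radiation only if both are inertial or they follow the two branches of one hyperbola.

Suppose that one detector, with operator $Q_R$, follows (3.1). Then (A) forces the other, with operator $Q_L$, onto the mirror trajectory

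$$
z_L(\tau)=z(-\tau+i\beta/2)=a^{-1}(\sinh a\tau,-\cosh a\tau,0,0).
$$

The curve is nonsingular, and $\mathcal C_+$ is the strip $0<{\rm Im}\,\tau<\beta/2$. Condition (B) says that $Q_R(\tau)|\Psi\rangle$ is analytic in this strip, grows at most exponentially, and satisfies

$$
Q_L(\tau)|\Psi\rangle=-\,Q_R(-\tau+i\beta/2)|\Psi\rangle . \tag{3.11}
$$

Opposite static charges, $Q_R=-Q_L={\rm const}$, are a solution.

*Cancellation implies the KMS condition.* We do not assume equilibrium or stationarity here. The function $G(\tau,\tau')=\langle Q_R(\tau)Q_R(\tau')\rangle$ is analytic in $\tau'$ in the strip. By (3.11), its value on the upper edge has the form $-\langle Q_RQ_L\rangle$. This is real, because the two Hermitian operators are spacelike separated and commute. Schwarz reflection then doubles the strip and gives

$$
G(\tau,\tau'+i\beta)=G(\tau,\tau')^*=G(\tau',\tau).
$$

*Causality leaves only static charges.* Now let the right detector be in equilibrium, and let the left one be arbitrary. Since $Q_R$ and $Q_L$ commute, Eq. (3.2) holds for each detector separately. Take the complex conjugate of (3.3) and continue it across the strip. This is allowed because ${\rm Im}\,z(\tau)$ is future timelike there. Equation (3.11) gives

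$$
\langle\phi_h(y)Q_L(\tau)\rangle=-\lambda\int_0^\infty d\sigma\,\chi(\sigma)\,W(y,z_L(\tau+\sigma)). \tag{3.12}
$$

Choose $y$ in the left wedge, with retarded and advanced times $\tau_1<\tau_2$ on $z_L$, and take $\tau<\tau_1$. Subtracting the complex conjugate of (3.12) yields

$$
\langle[\phi_h(y),Q_L(\tau)]\rangle=\frac{i\lambda}{4\pi l}\big[\chi(\tau_1-\tau)-\chi(\tau_2-\tau)\big].
$$

The left side vanishes by (3.2), because the light cone of $y$ does not meet $z_L$ before the time $\tau$. Since $\tau_1$ and $\tau_2$ are arbitrary, $\chi$ is constant. It is integrable, so it vanishes, and (3.4) reduces to $S=2\pi q^2\delta(\omega)$.

Thus an Unruh detector in equilibrium with a nonzero response cannot be silenced by a second detector, whatever the trajectory and dynamics of the latter. By (3.12), the partner would have to respond to the field before it arrives.

## 4 Conclusions and Discussions

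We have shown that conditions (A) and (B) are necessary and sufficient for the radiation from pointlike detectors to cancel. For one detector they leave only inertial motion, with the KMS condition at zero temperature. For uniform acceleration in equilibrium, the surviving power is given by (3.9) and bounded by (3.10).

The criterion also explains why the two wedges behave differently in [3, 4]. The analyticity required by (B) is of KMS type, but cancellation needs a source on the entire boundary of the domain of analyticity. For uniform acceleration this boundary has two components, and a single detector occupies only one. The other is the virtual trajectory in the left wedge that appears in those papers.

Our analysis takes the trajectories as prescribed and assumes that the Heisenberg operators exist with the regularity (b). Equation (3.9) assumes in addition that equilibrium has been reached. We have not treated extended detectors, massive fields or interacting fields. De Sitter spacetime [3, 16] is also outside the scope of (2.4), since it has no null infinity. It remains open whether detectors with a nonzero causal response can satisfy (B) on some other accelerated algebraic curve.

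## Appendix: On the class $\mathcal H$

We use standard facts about Hardy spaces [17]. For (H1), they apply equally to functions with values in a Hilbert space.

To prove (H1), let $h\in\mathcal H$. The identity

$$
(u+i)^{-1}=-i\int_0^\infty d\omega\,e^{i\omega(u+i)}
$$

shows that $h/(u+i)^L\in\mathcal H$ for every integer $L\ge0$, because $e^{i\omega u}f$ is again a packet. For large $L$ this function is bounded and square integrable, and it contains only the modes $e^{i\omega u}$ with $\omega\ge0$. Its Poisson integral is therefore holomorphic. That integral is continuous up to the real axis and is bounded by the supremum on the axis. Multiplying by $(u+i)^L$ gives the required continuation of $h$. The converse follows from Cauchy's theorem, since a packet decays faster than any power in the closed upper half plane.

To prove (H2), choose $L$ so that $\Delta/(u+i)^L$ is square integrable and bounded by a constant $K_0$. Put

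$$
G_p=\frac{\Delta\,h^p}{(u+i)^{L+Np}} .
$$

By the preceding argument, $G_p$ is holomorphic in the upper half plane and $|G_p|\le K_0K^p$ there. The identity $G_1^{\,p}=G_p\,G_0^{\,p-1}$ holds on the axis, and hence in the half plane. Wherever $G_0\neq0$, it gives

$$
|G_1/G_0|^p\,|G_0|\le K_0K^p .
$$

Letting $p\to\infty$, we find $|G_1/G_0|\le K$. The singularities of this ratio are thus removable, and it is a bounded holomorphic function.

By the theorem of F. and M. Riesz, the boundary value of $G_0$ is nonzero almost everywhere. So the ratio has the boundary value $h/(u+i)^N$ almost everywhere. A bounded holomorphic function is the Poisson integral of its boundary value, which here is continuous. The ratio is therefore continuous up to the axis, and $h\in\mathcal H$.
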